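\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\ls}{\mathsf{ls}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{A Complexity Dichotomy for Pointer Arithmetic in Separation Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine which kinds of pointer arithmetic can be added to symbolic-heap separation logic while keeping satisfiability in polynomial time. The base logic has pointers, non-empty list segments, constant offsets and alignment constraints. We extend it by an arbitrary finite set of Presburger-definable relations that are invariant under relocating the heap, and prove that satisfiability is always either in $\PT$ or $\NP$-complete.

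For Boolean combinations of linear inequalities the boundary is explicit and decidable. There are two tractable families, and every other language expresses a bounded choice of distance between two pointers, which causes $\NP$-hardness. One family consists of the Horn formulas over linear equations between pointer differences. For it, quantifier-free entailment is in $\PT$ too.
\end{abstract}

\keywords{Separation logic, pointer arithmetic, complexity dichotomy.}

\section{Introduction}

Automated verifiers based on \emph{separation logic}~\cite{Rey} mostly use assertions called \emph{symbolic heaps}~\cite{BCO}. When these mention only pointers, list segments, equalities and disequalities, satisfiability and entailment take polynomial time~\cite{Cook}. Low-level programs also compute with addresses, and decision procedures have been developed for arithmetic together with arrays~\cite{BGK}, arrays and lists~\cite{KT}, and the chunk lists of memory allocators~\cite{SWS}. All these logics are $\NP$-hard.

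Brotherston and Kanovich~\cite{BK} asked how much pointer arithmetic is compatible with polynomial time. They proved that conjunctions of constraints $x\le y+k$ already make satisfiability $\NP$-complete, and concluded that almost none is. Their theorem identifies one hard fragment, but many forms of arithmetic cannot express $\le$. We therefore ask: \emph{exactly which forms of pointer arithmetic are tractable?}

We answer this for satisfiability and all \emph{relocatable} Presburger arithmetic, that is, for relations whose truth is unchanged when all pointers move by the same amount. Any Presburger condition on integer offsets becomes relocatable once each offset is written as a difference of pointers. Let $\SL(\Gamma)$ be the logic whose additional pure atoms come from a finite set $\Gamma$ of such relations. Table~\ref{tab} summarises the results.

Our main theorem is that satisfiability for $\SL(\Gamma)$ is in $\PT$ or $\NP$-complete, for every $\Gamma$. The same boundary governs entailments whose consequent is \emph{plain}, meaning that it uses only the base logic.

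The boundary is particularly simple for \emph{linear} relations, the Boolean combinations of inequalities that form the full pointer arithmetic of~\cite{BK}. There the colouring gadget of~\cite{BK} is the only source of hardness, and a language avoids it exactly when it is \emph{Horn} or \emph{loose} (Definition~\ref{d:tract}). The Horn fragment contains field offsets, array indexing $p'=p+8(i-j)$, disequalities, alignment and non-empty lists, and has polynomial-time entailment. So a good deal of pointer arithmetic is tractable after all.

\begin{table}[t]
\centering\small
\begin{tabular}{l|c|c|c}
$\Gamma$ & Satisfiability & Plain entailment & Entailment\\\hline\hline
linear, Horn & $\PT$ & $\PT$ & $\PT$\\
linear, loose & $\PT$ & $\PT$ & can be $\coNP$-complete\\
linear, neither & $\NP$-complete & $\coNP$-complete & $\coNP$-complete\\\hline
unobstructed & $\PT$ & $\PT$ & can be $\coNP$-complete\\
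obstructed & $\NP$-complete & $\coNP$-complete & $\coNP$-complete\\\hline
\end{tabular}
\medskip
\caption{Complexity of quantifier-free $\SL(\Gamma)$. The last two rows cover all relocatable Presburger languages (Definition~\ref{d:obs}).}\label{tab}
\end{table}

The closest earlier classifications come from constraint satisfaction, where Jonsson and L\"o\"ow~\cite{JL} proposed classifying Presburger-definable languages. Dichotomies have been obtained for relations definable from the order alone~\cite{BMM} (see~\cite{Pie} for a re-examination of the proof), for order-free languages containing addition~\cite{BMMM}, and, over $\Q$, for linear languages containing addition~\cite{BJO,JT}. We allow order, sums and congruences together and do not assume that addition is available. In return we use relocatability and the atoms of the base logic. Tractability of Horn constraints is known from~\cite{BJO,BMMM}. Propagating affine hulls, with bounded non-constant sets as the obstacle, is an idea of Jonsson and Thapper~\cite{JT}.

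Section~\ref{s:lang} defines the logic. Section~\ref{s:sat} classifies satisfiability for linear languages, and Section~\ref{s:ent} treats entailment. Section~\ref{s:gen} proves the dichotomy for all Presburger languages, and Section~\ref{s:con} concludes.

\section{Separation logic with relocatable pointer arithmetic}\label{s:lang}

A relation $R\subseteq\Z^r$ is \emph{Presburger} if it is first-order definable in $(\Z;+,<)$, or equivalently by a Boolean combination of linear inequalities and congruences. It is \emph{linear} if inequalities suffice, and \emph{relocatable} if $R+(1,\dots,1)=R$. A \emph{language} is a finite set $\Gamma$ of relocatable Presburger relations.

\begin{definition}[$\SL(\Gamma)$]
A \emph{symbolic heap} has the form $\Pi:\Sigma$, where
\begin{align*}
t&::=x+k \qquad\qquad u::=t\mid\nil\\
\Pi&::=R(t,\dots,t)\mid t=t\mid t\ne t\mid t\equiv_m t\mid t\equiv_m0\mid\Pi\wedge\Pi\\
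\Sigma&::=\emp\mid t\mapsto u\mid\ls(t,u)\mid\Sigma*\Sigma.
\end{align*}
Here $R\in\Gamma$, and the offsets $k\ge0$ and moduli $m\ge1$ are written in binary. A symbolic heap is \emph{plain} if it has no atom $R(\dots)$.
\end{definition}

We also use negative offsets in pure atoms. They are removed by adding a suitable constant to all terms of the atom.

\medskip\noindent\textbf{Semantics.}
A stack $s$ maps variables to $\N$, and a heap $h$ is a finite partial map from $\N$ to $\N\cup\{\nil\}$. Pure formulas are evaluated in $s$. The formula $\emp$ describes the empty heap, $t\mapsto u$ a single cell, and $*$ a disjoint union. We have $s,h\models\ls(t,u)$ if the domain of $h$ consists of distinct addresses $a_1,\dots,a_p$, with $p\ge1$, $a_1=s(t)$, $h(a_i)=a_{i+1}$ for $i<p$, and $h(a_p)=s(u)$. The entailment $A\models B$ holds if $B$ is true in all models of $A$. An existential prefix makes no difference in satisfiability problems or antecedents, so we omit it.

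\begin{theorem}[dichotomy]\label{t:main}
For every language $\Gamma$, either satisfiability and entailment with plain consequents are both in $\PT$, or they are $\NP$-complete and $\coNP$-complete respectively.
\end{theorem}

\begin{remark}
For linear relations and satisfiability, relocatability excludes only the naming of absolute addresses. Let $R\subseteq\N^r$ be any linear relation. Let $R^\infty$ consist of the $a\in\Z^r$ with $a+(n,\dots,n)\in R$ for all large $n$; it is linear and relocatable. If $a\in R\setminus R^\infty$, then $R(x+a_1,\dots,x+a_r)$ confines $x$ to a finite non-empty set. If no relation in use has such an $a$, then replacing each $R$ by $R^\infty$ does not affect satisfiability, since a solution can be moved far to the right.
\end{remark}

\noindent\textbf{Solution sets.}
We consider integer assignments to $x_0,\dots,x_n$ up to a common shift. Setting $x_0=0$ identifies them with points of $\Z^n$. We read $t\equiv_m0$ as $t\equiv_mx_0$, with $x_0$ fresh. A point gives a stack satisfying the same atoms, by adding a large multiple of all the moduli.

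A \emph{$\Gamma$-system} is a conjunction of atoms $R(t_1,\dots,t_r)$, $R\in\Gamma$, and $t=t'$. Its solution set is \emph{expressible}. Expressible sets are closed under intersection and, thanks to offsets, under translation by any integer vector. A \emph{difference} is a function $x_i-x_j$ with $i\ne j$.

A \emph{flat} is the set of integer points of a rational affine subspace, provided this set is non-empty. Its \emph{direction} is $F-F$, and a \emph{line} is a flat of dimension one. The \emph{hull} of a non-empty set $S$ is the least flat containing it, and $\gen S$ is the least coset of a subgroup of $\Z^n$ containing it. We put $\gen\emptyset=\emptyset$. The set $S$ is \emph{thin in} $F$ if finitely many proper subflats of $F$ cover $S\cap F$. A \emph{cluster flat} is a flat defined by equations $x_i=x_j+k$. Its \emph{clusters} are the classes of variables at constant distance from one another.

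\section{Satisfiability}\label{s:sat}

As in~\cite{BK}, we first replace the spatial part by a pure formula.

\begin{definition}
For $A=\Pi:\Sigma$, let $t_1,\dots,t_l$ be the first arguments of the $\mapsto$ and $\ls$ atoms of $\Sigma$. Put $\gamma_A=\Pi\wedge\bigwedge_{i<j}t_i\ne t_j$.
\end{definition}

\begin{lemma}\label{l:gamma}
A stack extends to a model of $A$ iff it satisfies $\gamma_A$. Hence satisfiability is in $\NP$.
\end{lemma}
\begin{proof}
Each atom allocates its first argument, and can be satisfied by that cell alone. Existential Presburger arithmetic is in $\NP$~\cite{Sca}. \qed
\end{proof}

\subsection{A lower bound}

\begin{definition}
$\Gamma$ has a \emph{bounded choice} if some difference takes finitely many values, and at least two, on some expressible set.
\end{definition}

For instance, $x\le y$ gives the bounded choice $x\le y\le x+1$. The following reduction generalises that of~\cite{BK}.

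\begin{lemma}\label{l:hard}
If $\Gamma$ has a bounded choice, satisfiability is $\NP$-hard, even when $\Pi$ is a $\Gamma$-system and all spatial atoms have the form $t\mapsto\nil$.
\end{lemma}
\begin{proof}
Let $D$ be the finite set of values and $E=D+D$. Then $|E|\ge3$, so $|E|$-colourability is $\NP$-hard. Given a graph, take a variable $o$ and a variable $c_v$ for each vertex. Two fresh copies of the system express $c_v-o\in E$. Let $w>\max E-\min E$. For the $e$-th edge $\{u,v\}$ include $c_u+ew\mapsto\nil*c_v+ew\mapsto\nil$. Cells of different edges cannot collide, so separation says exactly that adjacent vertices have different colours. \qed
\end{proof}

\begin{remark}
This explains why our segments are non-empty. If $\ls_0$ also allows the empty segment, then $\ls_0(x+K,y+K)*\ls_0(x+K,y+K+1)$ forces $x-y\in\{0,1\}$ and needs only the cell $x+K$. Using widely spaced values of $K$, the reduction then works with $\Gamma=\emptyset$.
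\end{remark}

\subsection{Two tractable families}

Write $\forall^\infty z$ for ``for all sufficiently large integers $z$''. A set $G$ \emph{fills} a cluster flat $F$ if, for every ordering $C_1,\dots,C_p$ of the clusters,
\[
\forall^\infty z_1\cdots\forall^\infty z_p.\quad a+z_1\mathbf 1_{C_1}+\dots+z_p\mathbf 1_{C_p}\in G .
\]
Here $\mathbf 1_C$ is the indicator vector of $C$, and the choice of $a\in F$ is immaterial. In words, $G$ holds whenever the clusters are placed at very different scales.

\begin{definition}\label{d:tract}
A linear relocatable relation $R$ is
\begin{itemize}
\item \emph{Horn} if it is a conjunction of clauses $e_1\wedge\dots\wedge e_p\to e_0$, $p\ge0$, where each $e_i$ is a linear equation whose variable coefficients sum to zero ($0=1$ is allowed);
\item \emph{loose} if, for every cluster flat $F$, either $R\cap F=\emptyset$ or the hull of $R\cap F$ is a cluster flat filled by $R$.
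\end{itemize}
A language is Horn, or loose, if all its relations are.
\end{definition}

\begin{example}
The relations $x=y$, $x\ne y$ and $|x-y|\ge8$ are both Horn and loose. The relation $x-y=u-v$ is Horn but not loose. The negation of $3(y-x)<z-x<4(y-x)$ is loose but not Horn. The relations $x\le y$ and $x=y\vee x=z$ are neither.
\end{example}

We treat the two families together. For a Horn language, call $G$ \emph{generic in} a flat $F$ if $F\setminus G$ is thin in $F$. For a loose language, consider only cluster flats, and call $G$ generic in $F$ if it fills $F$. In both cases:
\begin{itemize}
\item[(G1)] The sets generic in $F$ are closed under finite intersection and include the complements of thin sets. Translating $G$ and $F$ together preserves genericity.
\item[(G2)] A set generic in $F$ meets every coset $L$ of finite index in $F$.
\end{itemize}
In the Horn case (G2) holds because $L$ is not thin. In the loose case, take $a\in L$ and let the $z_i$ be multiples of the index. It follows that $\gen{G\cap L}=L$. Indeed, $G\cap L$ is not thin, so it generates a coset of finite index, and by (G2) it meets every translate of that coset inside $L$.

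\begin{lemma}\label{l:step}
Let $\Gamma$ be Horn or loose, let $F$ be a flat (a cluster flat in the loose case), and let $\alpha$ be a pure atom other than a congruence. Either $\alpha\cap F=\emptyset$, or $\alpha$ is generic in the hull $F'$ of $\alpha\cap F$. We can decide which, and compute $F'$, in polynomial time.
\end{lemma}
\begin{proof}
In the Horn case, add the conclusion of a clause whenever its premises hold throughout the current flat. Each clause is used at most once, and the tests are integer linear algebra~\cite{KB}. No point of $\alpha\cap F$ is lost. If the final set is non-empty, each clause holds on it outside a thin set.

In the loose case, let $\alpha=R(t_1,\dots,t_r)$ and let $\tau$ send a point to its tuple of arguments. Then $\tau(F)$ is a cluster flat. If $R$ meets it, let $H$ be the hull of the intersection and put $F'=F\cap\tau^{-1}(H)$. An ordering of the clusters of $F'$ induces one for $H$, and clusters not mentioned in $\alpha$ give vacuous quantifiers. So $\alpha$ fills $F'$. For each of the finitely many partitions of the argument positions, the equations of $H$ are a Presburger-definable, hence piecewise affine, function of the offsets of $\tau(F)$. This function can be evaluated in polynomial time and lengthens numbers by $O(1)$ bits. \qed
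\end{proof}

\begin{proposition}\label{p:alg}
Let $\Gamma$ be Horn or loose, and let $S\subseteq\Z^n$ be the solution set of a pure formula. List its atoms $n+1$ times over, as $\alpha_0,\alpha_1,\dots$, and put
\[
L_0=\Z^n,\qquad L_{i+1}=\gen{L_i\cap\alpha_i}.
\]
These sets are computable in polynomial time, and the last is $\gen S$. If $S\neq\emptyset$ has hull $F$, and $C$ is the solution set of the congruence atoms, then $\gen S=F\cap C$ and $S=F\cap C\cap G$ for some $G$ generic in $F$.
\end{proposition}
\begin{proof}
Always $S\subseteq L_i$. While $L_i\ne\emptyset$, we keep it in the form $F_i\cap C_i$, where $C_i$ is given by the congruences seen so far and $F_i$ is updated by Lemma~\ref{l:step}. This is correct because $\gen{G\cap L}=L$. The dimension drops at most $n$ times, so some round leaves the flat unchanged, and then so do all later rounds. Every non-congruence atom is therefore generic in the final flat. Let $G$ be their intersection. \qed
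\end{proof}

\subsection{There are no other linear cases}

Throughout this subsection, up to Theorem~\ref{t:lin}, $\Gamma$ is linear and has no bounded choice. Call a relation $P$ \emph{approximable} if for every finite $X\subseteq P$ some projection $P'$ of an expressible set satisfies $X\subseteq P'\subseteq P$. A relation defined from approximable ones by conjunction, offsets and existential quantification is approximable: choose witnesses for the points of $X$, and approximate each conjunct on the finitely many tuples that arise.

The first lemma adapts a reflection argument of~\cite{JT}.

\begin{lemma}\label{l:two}
A difference that takes two values on an approximable set is unbounded on it, both above and below.
\end{lemma}
\begin{proof}
It suffices to treat an expressible set. Let $x_i-x_j$ range over $D$, and let $c$ be the sum of two distinct elements of $D$. Add a second copy of the system with $x'_j=x_i$ and $x'_i=x_j+c$. Now $x_i-x_j$ ranges over $D\cap(c-D)$. This set has at least two elements, and is finite if $D$ is bounded on either side. \qed
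\end{proof}

\begin{lemma}\label{l:deep}
Let a linear set $S$ be not thin in a flat $W$, and let $U\subseteq W-W$ be finite. Then $\{a\in S: a+U\subseteq S\}$ is not thin in $W$.
\end{lemma}
\begin{proof}
Membership in $S$ depends on the signs of finitely many integer affine functions. For any $K$, the points where one of those non-constant on $W$ has absolute value at most $K$ form a thin set. If $K$ is large, adding a vector of $U$ to any other point of $W$ changes no sign. \qed
\end{proof}

The proof splits according to whether some approximable flat through $0$ fails to be a cluster flat. One such flat turns out to yield every line.

\begin{lemma}\label{l:lines}
If an approximable flat $V\ni0$ is not a cluster flat, then every line is approximable.
\end{lemma}
\begin{proof}
We first cut $V$ down to a line. Regard it as a rational subspace containing $(1,\dots,1)$, and choose one variable from each class of variables that are equal on $V$. The chosen variables satisfy a non-trivial equation $\sum_{i\in I}c_ix_i=0$; take $I$ minimal. Then $\sum c_i=0$, $|I|\ge3$, and the projection of $V$ onto $I$ is this hyperplane. Two coefficients, say $c_1$ and $c_2$, have the same sign. Equate all the other variables of $I$, one of which we call $x_0$. The projection becomes $c_1(x_1-x_0)+c_2(x_2-x_0)=0$. While some vector of the space vanishes on $I$ but not at a coordinate $j$, impose $x_j=x_0$; this does not change the projection.

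We obtain an approximable line $\Z v$, where $v$ has at least three distinct entries. After shifting and renumbering, all $v_i\ge0$, $v_0=0$, the entries $v_1,v_2$ are positive and distinct, and $\gcd_i v_i=1$.

Next we define midpoints. Take variables $f_0,\dots,f_N$, and require the tuple $(f_{z+tv_i})_i$ to lie on this line for all $z\ge0$ and $t\ge1$ for which its indices are at most $N$. Every integer arithmetic progression is a solution. Conversely, given a solution, let $\varphi$ be the linear map on polynomials of degree at most $N$ with $\varphi(X^k)=f_k$. For all these $z,t$ it vanishes on $X^zP_i(X^t)$, where
\[
P_i(X)=v_1(X^{v_i}-1)-v_i(X^{v_1}-1).
\]
Let $g$ generate the ideal of $\Q[X]$ generated by all $P_i(X^t)$, $t\ge1$, and let $\xi$ be a complex root of $g$. All positive powers of $\xi$ are roots of $P_2$, and $P_2(0)\ne0$, so $|\xi|=1$. Moreover $\xi^{v_i}=1+v_i\beta$, where $\beta=(\xi^{v_1}-1)/v_1$. A circle has no three distinct collinear points, so $\beta=0$, and hence $\xi=1$. Since $P_2''(1)=v_1v_2(v_2-v_1)\ne0$, the polynomial $g$ divides $(X-1)^2$. Thus $(X-1)^2$ is a finite linear combination of polynomials $X^zP_i(X^t)$. For large $N$ we get $f_0-2f_1+f_2=0$. So the relation $x+z=2y$ is approximable.

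Reflecting a point in $y$ and then in $x$ moves it by $2(x-y)$. Comparing two such double reflections defines $x-y=x'-y'$. Repeated use of this relation defines $x_i-x_0=a_i+b_i(p-q)$ for any integers $a_i,b_i$. Quantifying $p$ and $q$ gives any line. \qed
\end{proof}

\begin{lemma}\label{l:horn}
If every line is approximable, then $\Gamma$ is Horn.
\end{lemma}
\begin{proof}
Let $R\in\Gamma$. Its intersection with a line is approximable and is a finite union of intervals. By Lemma~\ref{l:two}, a line containing two points of $R$ has all but finitely many of its points in $R$.

Let $F$ be a flat meeting $R$, and $W$ the hull of $R\cap F$. We claim that $W\setminus R$ is thin in $W$.

First, $R$ is not thin in $W$. Otherwise take a minimal cover of $R\cap W$ by proper subflats $W_1,\dots,W_p$. Choose $a,b\in R\cap W$ with $a$ in $W_1$ only and $b\notin W_1$. The line through them has infinitely many points in $R\cap W$, so it lies in one $W_i$. This is impossible.

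Now suppose that $W\setminus R$ is not thin either. Let $h_1,\dots,h_q$ be the affine functions in the definition of $R$ that are non-constant on $W$; there is at least one. Fix $o\in W$, choose $b\in W\setminus R$ with $|h_i(b)|>|h_i(o)|$ for all $i$, and put $v=b-o$. Lemma~\ref{l:deep} gives $a\in W$ with $a,a+v\in R$. For all large $z$, each $h_i$ has the same sign at $a+zv$ as at $b$, so $a+zv\notin R$. This contradiction proves the claim.

By induction on dimension we now construct a Horn formula $\phi_F$ that agrees with $R$ on $F$ and is true elsewhere. If $R\cap F=\emptyset$, take $F\to0=1$. Otherwise let proper subflats $F_i$ cover $W\setminus R$, and take $(F\to W)\wedge\bigwedge_i\phi_{F_i}$. When $F$ is the whole space, $\phi_F$ defines $R$. \qed
\end{proof}

For the other case, note that every set $S$ has a finite cover by pairwise incomparable flats in none of which it is thin. To find one, start with the whole space, repeatedly replace a flat in which $S$ is thin by proper subflats, and finally keep the maximal flats. We call these the \emph{components} of $S$.

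\begin{lemma}\label{l:comp}
Let $V$ be maximal under inclusion among the directions of the components of an expressible set $S$. Then $V$ is approximable.
\end{lemma}
\begin{proof}
Let $Z$ be the union of all components, and $Y$ the union of those with direction $V$. Given a finite $U\subseteq V$, put $S_U=\{a\in S\cap Y:a+U\subseteq S\}$. Finite unions of flats satisfy the descending chain condition, so there is a finite $X\subseteq S_U$ with
\[
\bigcap_{a\in X}(Z-a)=\bigcap_{a\in S_U}(Z-a).
\]
The set $T=\bigcap_{a\in X}(S-a)$ is expressible and contains $U$. We show that $T\subseteq V$.

If $u\in T$ then $S_U+u\subseteq Z$. Let $W$ be a component with direction $V$. By Lemma~\ref{l:deep}, $S_U$ is not thin in $W$, so $W+u$ lies in a component. By maximality of $V$, it equals that component. Translation by $u$ therefore permutes finitely many cosets of $V$. So a positive multiple of $u$ is in $V$, and hence $u\in V$. \qed
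\end{proof}

\begin{lemma}\label{l:loose}
If every approximable flat through $0$ is a cluster flat, then $\Gamma$ is loose.
\end{lemma}
\begin{proof}
We prove by induction on $n$ that the hull of every non-empty expressible $S\subseteq\Z^n$ is a cluster flat filled by $S$. The case $n=0$ is trivial. If a difference is constant on $S$, we eliminate a variable and apply the induction hypothesis. So assume that none is. Then each difference takes infinitely many values on $S$.

\emph{Step 1: $S$ is not thin in $\Z^n$.} Suppose it is, and let $W$ be a component of largest dimension. By Lemma~\ref{l:comp}, $W$ is a proper cluster flat, so some difference $x_i-x_j$ is constant on it. This difference is non-constant on some component; let $W'$ have largest dimension among those. Its direction is also maximal under inclusion, so $W'$ is a proper cluster flat. By induction, $S$ fills both $W$ and $W'$.

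Since $S$ is infinite, $W$ has a variable $x_l$ outside the cluster of $x_i$ and $x_j$. One of $x_l-x_i$ and $x_l-x_j$, call it $\varepsilon$, is non-constant on $W'$ as well as on $W$. Use orderings that start with the two clusters involved in $\varepsilon$. They show that, for all large $c$, the set $S_c=S\cap\{\varepsilon=c\}$ is thin in neither $W\cap\{\varepsilon=c\}$ nor $W'\cap\{\varepsilon=c\}$. So its hull contains both sections. By induction $S_c$ is not thin in its hull, which therefore lies in a single component. Some component serves for two values of $c$, and so contains both $W$ and $W'$. This contradicts incomparability.

\emph{Step 2: $S$ fills $\Z^n$.} Take any difference $\delta=x_i-x_j$, and let $D$ be the set of $c$ for which $S$ fills $\{\delta=c\}$. Choose a vector $v$ with $v_i=v_j$ and no other equal entries. If $c\in D$, then $S\cap(S-v)$ also fills $\{\delta=c\}$. If $c\notin D$, then by induction $S\cap\{\delta=c\}$ is empty or lies in a smaller cluster flat, so it is disjoint from its translate by $v$. Hence
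\[
D=\delta(S\cap(S-v)).
\]
By Step~1 and Lemmas~\ref{l:deep} and~\ref{l:two}, $D$ is unbounded above. Under the nested quantifiers $\forall^\infty$, each inequality defining $S$ becomes a truth value or an inequality in $c$. So $D$ is a finite union of intervals, and contains all large $c$. This is the filling condition for the orderings that start with $x_j,x_i$. \qed
\end{proof}

\begin{theorem}\label{t:lin}
A linear language has no bounded choice iff it is Horn or loose. In that case satisfiability is in $\PT$, and otherwise it is $\NP$-complete. It is decidable which case holds.
\end{theorem}
\begin{proof}
Lemmas~\ref{l:lines}, \ref{l:horn} and~\ref{l:loose} give one implication. Conversely, over a Horn or loose language no non-empty expressible set is thin in its hull, by Proposition~\ref{p:alg}, whereas a bounded choice would be. The complexity bounds follow from Lemmas~\ref{l:gamma} and~\ref{l:hard} and Proposition~\ref{p:alg}.

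Looseness is expressed by a Presburger sentence, and so is decidable. If it fails, search in parallel for Horn definitions and for a bounded choice. Each candidate can be checked in Presburger arithmetic, and exactly one search succeeds. \qed
\end{proof}

\section{Entailment}\label{s:ent}

Fix $A=\Pi_A:\Sigma_A$ and $B=\Pi_B:\Sigma_B$. The \emph{pattern} of a stack records which terms of $\Sigma_A$ and $\Sigma_B$ have equal values. For $s\models\gamma_A$, let $h_s$ be a heap satisfying $\Sigma_A$ in which each list segment has two cells, the second at an address that is not the value of any term. Testing on two-cell segments goes back to~\cite{BCO}.

\begin{lemma}\label{l:pattern}
Whether $s,h_s\models\Sigma_B$ can be decided in polynomial time from the pattern of $s$. If it holds, and $s'$ equates all the terms that $s$ equates, then $s',h\models\Sigma_A$ implies $s',h\models\Sigma_B$ for every $h$.
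\end{lemma}
\begin{proof}
The pattern determines $h_s$ as a labelled graph. Give each $\mapsto$ atom of $B$ its cell, checking the contents, and give each $\ls(t,u)$ the shortest non-empty path from $t$ to $u$. The only other possible footprint for $\ls(t,u)$ adds one full turn around a cycle through $u$. So $\Sigma_B$ holds iff the shortest footprints exist and are disjoint, and the remaining cells form cycles that each contain the endpoint of a list atom of $B$.

Suppose it holds. A footprint starts at the value of a term, and its last cell holds the value of a term or $\nil$. So it is a concatenation of whole atoms of $A$, and for a $\mapsto$ atom it is a single $\mapsto$ atom. This matching uses only equalities between terms, which persist under $s'$. A concatenation of disjoint segments is a segment, whatever their lengths. \qed
\end{proof}

\begin{corollary}\label{c:conp}
Entailment is in $\coNP$. If satisfiability is $\NP$-hard, entailment is $\coNP$-complete, even with plain consequents.
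\end{corollary}
\begin{proof}
To refute $A\models B$, guess an atom of $\Pi_B$ to falsify, or a pattern that fails the test of Lemma~\ref{l:pattern}. Then check consistency with $\gamma_A$ in $\NP$. For hardness, take an unsatisfiable plain $B$. \qed
\end{proof}

\begin{lemma}\label{l:plain}
Entailment with plain consequents is in $\PT$ if the pure formulas have the following properties.
\begin{itemize}
\item[(E1)] Satisfiability is in $\PT$.
\item[(E2)] Given finitely many terms, a satisfiable formula has a solution equating only those terms that all its solutions equate.
\item[(E3)] It is decidable in polynomial time whether a formula implies a congruence atom.
\end{itemize}
\end{lemma}
\begin{proof}
Assume $\gamma_A$ is satisfiable. By (E1) and (E3) we can test whether it implies an equality, disequality or congruence. This checks $\Pi_B$ and computes the pattern in (E2). By Lemma~\ref{l:pattern}, that pattern alone decides the spatial part. \qed
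\end{proof}

\begin{theorem}\label{t:ent}
For a Horn language, entailment is in $\PT$. This remains true when Horn clauses, with binary coefficients, are part of the input.
\end{theorem}
\begin{proof}
The algorithm of Proposition~\ref{p:alg} accepts arbitrary Horn clauses, which gives (E1). The solution set $S$ is not thin in its hull, which gives (E2). A congruence holds on $S$ iff it holds on $\gen S$, which gives (E3). Finally, $\gamma_A$ implies a clause $e_1\wedge\dots\wedge e_p\to e_0$ of $B$ iff $\gamma_A\wedge e_1\wedge\dots\wedge e_p\wedge(e_0\to0=1)$ is unsatisfiable. \qed
\end{proof}

\begin{corollary}
Let $\Gamma$ be linear. Suppose that it contains a relation that is not loose, such as $x'=x+(u-v)$, or that it consists of Boolean combinations of constraints $x\le y+k$. Then entailment is in $\PT$ if $\Gamma$ is Horn, and is $\coNP$-complete otherwise.
\end{corollary}
\begin{proof}
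By Theorems~\ref{t:lin} and~\ref{t:ent} and Corollary~\ref{c:conp}, it suffices to show that a loose relation $R$ of the second kind is Horn. Let $R$ fill a cluster flat $W$. Once the clusters are far enough apart, the truth of $R$ depends only on their order, so $R$ holds. Hence finitely many proper cluster subflats cover $W\setminus R$. The construction ending the proof of Lemma~\ref{l:horn} now applies, using only cluster flats. \qed
\end{proof}

\begin{remark}
Looseness does not suffice for entailment. Take $x+z\ne2y$, the relation ``not all four arguments are equal'', and
\[
x+z=2y\ \to\ \big(x+z'=2y'\ \wedge\ x\le b\le x+1\ \wedge\ y-b=2(y'-x)\big).
\]
These are loose: $x+z=2y$ fails generically unless $x,y,z$ share a cluster, and then the conclusion determines $y',z',b$. Put a chain of these implications in the antecedent, and the negation of the first premise in the consequent. In a counter-model the numbers $b_i-x$ are the binary digits of an arbitrary integer $y-x$. The second relation, with offsets, imposes any 3-clause on them. So entailment is $\coNP$-hard.
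\end{remark}

\section{Presburger languages: the general dichotomy}\label{s:gen}

Now let $\Gamma$ be any language. Fix a common multiple $M\ge2$ of the moduli in quantifier-free definitions of its relations. We shall see that the linear theory applies once all residues modulo $M$ are fixed. The difficulty is that there are exponentially many ways to fix them, and that the feasible ways need not form a coset.

\begin{example}
Let $R(x,y,z,w)$ say that the bitwise exclusive-or of its arguments ends in $00$. Adding $1$ is an affine map on the last two bits over $\mathbb F_2$, so $R$ is relocatable, and $\{R\}$-systems are solved by Gaussian elimination. Yet $R$ is not a coset. It contains $(0,0,0,0)$, $(0,0,1,1)$, $(0,1,0,1)$ and $(0,1,1,0)$, but not their sum.
\end{example}

\subsection{Three obstructions}

In this section, ``expressible'', ``approximable'' and ``bounded choice'' refer to $\Gamma$ together with $\ne$ and all the relations $\equiv_m$. Let $\rho:\Z^n\to\Z_M^n$ be reduction modulo $M$, and put
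\[
\Theta=\{\rho(P): P\text{ approximable}\}.
\]
For any modulus, an approximable set has the same residues as some projection of an expressible set: put one point of each residue in $X$. If $T\in\Theta$, then $\rho^{-1}(T)$ is approximable, by attaching new variables with $\equiv_M$. So $\Theta$ is closed under conjunction and projection. It also contains equality and all singletons.

\begin{definition}\label{d:obs}
$\Gamma$ is \emph{obstructed} if one of the following holds.
\begin{itemize}
\item[(O1)] There is a bounded choice.
\item[(O2)] For some $N$, the values modulo $N$ of a difference on a non-empty expressible set do not form a coset in $\Z_N$.
\item[(O3)] There are cosets $D\subsetneq B$ in $\Z_M$ with $B^3\setminus(B\setminus D)^3\in\Theta$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:obs}
If $\Gamma$ is obstructed, satisfiability is $\NP$-hard.
\end{lemma}
\begin{proof}
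For (O1), use the proof of Lemma~\ref{l:hard}.

For (O2), let $D$ be the set of values and $H$ the subgroup generated by $D-D$. As $D$ is not a coset, it has a translate $D'\subseteq H\setminus\{0\}$. Consider the digraph on $\Z_N$ with $a\to b$ iff $b-a\in D'$. Its homomorphism problem reduces to satisfiability, using a fresh copy of the system for each edge, attached by $\equiv_N$. For a finite digraph without sources or sinks, this problem is $\NP$-complete unless the core is a disjoint union of directed cycles~\cite{BKN}. Our digraph has no sources, sinks or loops. Each element of $D'$ is a sum of elements of $D'-D'$, so there is a closed walk of net length one. Such a walk maps to no directed cycle other than a loop.

For (O3), choose $c\in(B-B)\setminus(D-D)$. Then $D$ and $D+c$ are disjoint subsets of $B$. Represent literals $p$ and $\neg p$ by the terms $x_p$ and $x_p-c$, and read a term as true if its residue is in $D$. The relation in (O3) then expresses any 3-clause. \qed
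\end{proof}

From now on $\Gamma$ is unobstructed. Let $\mathbf A$ be the algebra on $\Z_M$ of all operations that preserve $\Theta$. It is idempotent, and the non-empty subuniverses of its powers are exactly the non-empty members of $\Theta$~\cite{Gei}.

A finite idempotent algebra has an \emph{edge term} unless it has subuniverses $\emptyset\ne D\subsetneq B$ such that $B^k\setminus(B\setminus D)^k$ is a subuniverse for all $k$~\cite{MMM,BIM}. Such $D$ and $B$ would be cosets, since (O2) fails, and would then give (O3). So $\mathbf A$ has an edge operation $e$. We use it only through the algorithm quoted in Section~\ref{s:alg}.

\subsection{The sheets of a solution set are parallel}

A \emph{sheet} of a set $S$ is a non-empty set $S\cap\rho^{-1}(r)$. The \emph{lattice} of a sheet $Y$ is the subgroup of which $\gen Y$ is a coset. Write $\overline S$ for the union of the cosets $\gen Y$ over all sheets $Y$ of $S$.

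Let $\Gamma^\circ$ consist of the relations $R_r=\{q:Mq+r\in R\}$, where $R\in\Gamma$ and $r$ has entries in $\{0,\dots,M-1\}$. It is a linear language. A bounded choice given by a $\Gamma^\circ$-system would yield (O1): make all variables congruent modulo $M$, multiply offsets by $M$, and use $R(x+Mk+r)$ for $R_r(q+k)$. So $\Gamma^\circ$ is Horn or loose, by Theorem~\ref{t:lin}.

For fixed $r$, substituting $x=Mq+r$ turns each pure atom into a pure atom of $\SL(\Gamma^\circ)$ or a truth value. Hence Proposition~\ref{p:alg} describes every sheet of an expressible set. With (G1) and (G2), it gives:
\begin{itemize}
\item[$(*)$] If $Y_1,\dots,Y_p$ are sheets of an expressible set with the same lattice $\Lambda$, possibly with repetitions, and $a_i\in\gen{Y_i}$, then some $v\in\Lambda$ satisfies $a_i+v\in Y_i$ for all $i$.
\end{itemize}
In particular, every vector in the lattice of a sheet is the difference of two points of that sheet.

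\begin{lemma}\label{l:const}
A difference that is constant on one sheet of an expressible set $S$ is constant on $S$.
\end{lemma}
\begin{proof}
If $x_i-x_j$ is constant on every sheet, it takes finitely many values, and so only one. Suppose that it is constant on some sheets but not on others. Take two copies $x,x'$ of the system, with corresponding variables congruent modulo $M$ and with $x'_j=x_j$. Put $u=x_i$ and $u'=x'_i$. The new system has sheets of two kinds. On the \emph{tight} sheets, $u'=u$. On the \emph{free} sheets, by $(*)$, $u'-u$ takes every value in $K\Z$, for some common $K\ge1$.

Go through the variables $y$, each time adding a constraint $y\equiv_Mu+c$ that retains sheets of both kinds. This must fail at some point, since fixing all residues leaves only one sheet. We thus reach a system and a variable $y$ such that both kinds occur, and the residue of $y-u$ determines the kind. The possible residues form a coset $C$, as (O2) fails. The free ones form a set $C'$ with $\emptyset\ne C'\subsetneq C$.

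The translates of $C'$ by all elements of $C-C$ have empty intersection. Choose a minimal list $c_1,\dots,c_p\in C-C$ with $\bigcap_l(C'-c_l)=\emptyset$. Then $p\ge2$. Take $p$ copies of the system that share only $u$, and new variables $w,z$, and impose
\[
y^{(l)}\equiv_Mw+c_l,\qquad u'^{(l)}=z+lK\qquad(1\le l\le p).
\]
In every solution some copy is tight, so $u-z\in\{K,\dots,pK\}$. Conversely, fix $l$. By minimality, some residue of $w-u$ makes copy $l$ tight and all the others free. The free copies can accommodate $z=u-lK$. So $u-z$ is a bounded choice, a contradiction. \qed
\end{proof}

\begin{lemma}\label{l:par}
All sheets of an expressible set $S$ have the same lattice. Every finite subset of $\overline S$ lies in an expressible subset of $\overline S$.
\end{lemma}
\begin{proof}
Let sheets $Y,Y'$ have lattices $\Lambda,\Lambda'$, and let $v\in\Lambda$. Choose a set $I$ of coordinates such that $\pr_I$ maps the rational span of $\Lambda'$ bijectively onto $\Q^I$. After multiplying $v$ by a positive integer, there is $v'\in\Lambda'$ that agrees with $v$ on $I$. Consider the expressible set
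\[
\{(x,x')\in S\times S: x'_i=x_i+v_i\text{ for }i\in I\}.
\]
By $(*)$ it has a sheet inside $Y'\times Y'$, and there $x'-x=v'$. By Lemma~\ref{l:const}, $x'-x=v'$ holds throughout. By $(*)$ again, the set has a point in $Y\times Y$ with $x'-x=v$. So $v=v'$.

By symmetry, all the lattices have the same rational span. By Proposition~\ref{p:alg}, each consists of those vectors of $(M\Z)^n$ in this span that satisfy the homogeneous versions of the congruence atoms. So they are equal.

For finite $X\subseteq\overline S$, property $(*)$ now gives $v$ in this lattice with $X\subseteq S-v\subseteq\overline S$. \qed
\end{proof}

The common lattice may have exponentially large index in its span. The next lemma shows that a single constraint can nevertheless distinguish only boundedly many classes of sheets.

\begin{lemma}\label{l:index}
Let $P$ be a non-empty approximable set whose sheets are cosets of one lattice $\Lambda$, and let $I$ be a set of coordinates. Define
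\[
d:\rho(P)\to\Z^I/\pr_I\Lambda,\qquad d(r)=\pr_I\big(P\cap\rho^{-1}(r)\big).
\]
Then the kernel of $d$ is a congruence of the subalgebra $\rho(P)$ of $\mathbf A^n$, and $d$ takes at most $M^{M^2|I|}$ values.
\end{lemma}
\begin{proof}
Two cosets of $\pr_I\Lambda$ are equal iff they meet. So the kernel is the image under $\rho$ of $\{(x,x')\in P\times P:\pr_Ix=\pr_Ix'\}$, and belongs to $\Theta$.

For the bound, first let $I=\{i\}$ and $\pr_i\Lambda=N\Z$. If $N=0$, then $x_i$ takes finitely many values on $P$, and so only one. If $N>0$, the image of $d$ is a coset $c+g\Z_N$, as (O2) fails. Choose $r,r'$ with $d(r)=c$ and $d(r')=c+g$, and let $T$ be the subuniverse they generate. Every element of $T$ is $f(r,r')$ for a binary operation $f$ on $\Z_M$, so $|T|\le M^{M^2}$. Since $T\in\Theta$, the set $P\cap\rho^{-1}(T)$ is approximable, so $d(T)$ is a coset too. It contains $c$ and $c+g$, and is therefore the whole image.

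For larger $I$, fix $i\in I$. Choose a representative $a$ of each of the at most $M^{M^2}$ cosets of $\pr_i\Lambda$ in $\pr_iP$. Every sheet of $P$ meets one of the sets $P\cap\{x_i=a\}$, and the projection of that intersection determines its $d$-value. These sets satisfy the hypothesis, with lattice $\Lambda\cap\{x_i=0\}$. Apply induction to $I\setminus\{i\}$. \qed
\end{proof}

\subsection{The polynomial upper bound}\label{s:alg}

We use the following results of~\cite{BIM,IMM} about a fixed finite algebra with a $k$-edge operation. Let $T$ be a subuniverse of its $n$-th power. A triple $(i,a,b)$ is \emph{witnessed} by two tuples that agree before position $i$ and have entries $a,b$ at $i$. A \emph{representation} of $T$ is a subset that has the same projections as $T$ onto fewer than $k$ coordinates, and witnesses the same triples $(i,a,b)$ with $(a,b)$ in a certain fixed set of ``minority pairs''. A representation generates $T$ and can be pruned to polynomial size. From it one can compute, in polynomial time, a representation of the intersection of $T$ with a given invariant constraint of bounded arity.

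\begin{theorem}\label{t:gen}
An unobstructed language satisfies \textup{(E1)}, \textup{(E2)} and \textup{(E3)}.
\end{theorem}
\begin{proof}
Take a pure formula with solution set $S\subseteq\Z^n$. List its atoms $n+1$ times over, and put
\[
P_0=\Z^n,\qquad P_{i+1}=\overline{P_i\cap\alpha_i}.
\]
Over each residue vector $r$, this is the procedure of Proposition~\ref{p:alg} for $\Gamma^\circ$. So the last set is $\overline S$, and for any given $r$ we can compute $P_i\cap\rho^{-1}(r)$ in polynomial time.

We claim that $P_i=\overline{S_i}$ for some expressible $S_i$. This is clear for $i=0$. Given $S_i$, choose a finite $X\subseteq P_i\cap\alpha_i$ with $\overline X=P_{i+1}$. Lemma~\ref{l:par} gives an expressible $S'$ with $X\subseteq S'\subseteq P_i$, and we take $S_{i+1}=S'\cap\alpha_i$. The algorithm never constructs the $S_i$. They serve to show that $T_i=\rho(P_i)$ is in $\Theta$, and that Lemma~\ref{l:index} applies to $P_i$ when it is non-empty.

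We maintain a representation of $T_i$ over the algebra $(\Z_M;e)$, starting with one of the full power and stopping if it becomes empty. Let $I$ be the set of variables of $\alpha_i$, and let $d$ be the map of Lemma~\ref{l:index}. It is computable in polynomial time, and is a homomorphism from $T_i$ onto an algebra $\mathbf C$ whose size is bounded in terms of $\Gamma$ alone. We find the elements and table of $\mathbf C$ by closing the representation under $e$, keeping one tuple for each value of $d$.

Append $d(r)$ to each tuple $r$ of the representation. The resulting tuples generate the graph of $d$. The same closure process supplies witnesses for the projections of the graph onto fewer than $k$ coordinates. The last coordinate is a function of the others, so it contributes only triples $(n+1,c,c)$, and these are now witnessed. We thus have a representation of the graph. By idempotence both $(\Z_M;e)$ and $\mathbf C$ embed in their product, so the graph is a subuniverse of a power of one of finitely many fixed algebras with an edge operation.

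A vector $r\in T_i$ is in $T_{i+1}$ iff the coset $d(r)$ meets $\alpha_i$. So $T_{i+1}=d^{-1}(U)$, where $U=d(T_{i+1})$ is a subuniverse of $\mathbf C$. We compute $U$ by testing one tuple for each value of $d$. Constrain the last coordinate to $U$ and then delete it. This gives a representation of $T_{i+1}$. The formula is satisfiable iff the final representation is non-empty, which proves (E1).

For (E2), take any sheet of $S$. By Lemma~\ref{l:const}, an equality between terms that fails somewhere on $S$ fails somewhere on this sheet. The sheet is not thin in its hull, so finitely many such equalities fail at a common point.

For (E3), a congruence holds on $S$ iff it holds on $\overline S$. The closure process lists the boundedly many cosets that make up the projection of $\overline S$ onto the variables of the congruence, and we test each of them. \qed
\end{proof}

Theorem~\ref{t:main} follows. If $\Gamma$ is obstructed, apply Lemmas~\ref{l:gamma} and~\ref{l:obs} and Corollary~\ref{c:conp}. If it is not, apply Theorem~\ref{t:gen} and Lemmas~\ref{l:gamma} and~\ref{l:plain}.

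\section{Conclusions}\label{s:con}

We have classified the satisfiability of symbolic heaps over every finite language of relocatable Presburger arithmetic. The lower bound of Brotherston and Kanovich turns out to be the general reason for hardness among linear languages, and congruences add two more reasons. When none applies there is a polynomial-time algorithm. For the design of assertion languages, the Horn case is the most useful: variable displacements, scaled indices and alignment can be combined with non-empty lists while keeping entailment in $\PT$. Once variable displacement is present, adding any non-Horn linear relation makes both problems hard.

Three questions are left open. We have not classified languages that refer to absolute addresses, or to absolute address bits beyond the built-in alignment tests. We have not classified entailment with arbitrary consequents over the unobstructed languages that are not Horn. Finally, we have shown the boundary to be decidable only for linear languages.

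\begin{thebibliography}{99}
\bibitem{BKN} Barto, L., Kozik, M., Niven, T.: The CSP dichotomy holds for digraphs with no sources and no sinks. SIAM J. Comput. 38(5) (2009)
\bibitem{BCO} Berdine, J., Calcagno, C., O'Hearn, P.: A decidable fragment of separation logic. In: FSTTCS (2004)
\bibitem{BIM} Berman, J., Idziak, P., Markovi\'c, P., McKenzie, R., Valeriote, M., Willard, R.: Varieties with few subalgebras of powers. Trans. Amer. Math. Soc. 362 (2010)
\bibitem{BJO} Bodirsky, M., Jonsson, P., von Oertzen, T.: Horn versus full first-order: complexity dichotomies in algebraic constraint satisfaction. J. Logic Comput. 22 (2012)
\bibitem{BMMM} Bodirsky, M., Martin, B., Mamino, M., Mottet, A.: The complexity of disjunctive linear Diophantine constraints. In: MFCS (2018)
\bibitem{BMM} Bodirsky, M., Martin, B., Mottet, A.: Discrete temporal constraint satisfaction problems. J. ACM 65(2) (2018)
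\bibitem{BGK} Brotherston, J., Gorogiannis, N., Kanovich, M.: Biabduction (and related problems) in array separation logic. In: CADE (2017)
\bibitem{BK} Brotherston, J., Kanovich, M.: On the complexity of pointer arithmetic in separation logic (an extended version). arXiv:1803.03164 (2018)
\bibitem{Cook} Cook, B., Haase, C., Ouaknine, J., Parkinson, M., Worrell, J.: Tractable reasoning in a fragment of separation logic. In: CONCUR (2011)
\bibitem{Gei} Geiger, D.: Closed systems of functions and predicates. Pacific J. Math. 27 (1968)
\bibitem{IMM} Idziak, P., Markovi\'c, P., McKenzie, R., Valeriote, M., Willard, R.: Tractability and learnability arising from algebras with few subpowers. SIAM J. Comput. 39(7) (2010)
\bibitem{JL} Jonsson, P., L\"o\"ow, T.: Computational complexity of linear constraints over the integers. Artif. Intell. 195 (2013)
\bibitem{JT} Jonsson, P., Thapper, J.: Constraint satisfaction and semilinear expansions of addition over the rationals and the reals. J. Comput. Syst. Sci. 82 (2016)
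\bibitem{KB} Kannan, R., Bachem, A.: Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. SIAM J. Comput. 8(4) (1979)
\bibitem{KT} Kimura, D., Tatsuta, M.: Decidability for entailments of symbolic heaps with arrays. Log. Methods Comput. Sci. 17(2) (2021)
\bibitem{MMM} Markovi\'c, P., Mar\'oti, M., McKenzie, R.: Finitely related clones and algebras with cube terms. Order 29 (2012)
\bibitem{Pie} Pieper, L.: Discrete temporal CSPs et al. arXiv:2610.21967 (2026)
\bibitem{Rey} Reynolds, J.C.: Separation logic: a logic for shared mutable data structures. In: LICS (2002)
\bibitem{Sca} Scarpellini, B.: Complexity of subcases of Presburger arithmetic. Trans. Amer. Math. Soc. 284 (1984)
\bibitem{SWS} Su, W., Wu, Z., Sighireanu, M.: Deciding separation logic with pointer arithmetic and inductive definitions. arXiv:2403.01867 (2024)
\end{thebibliography}
\end{document}
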